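\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{tablesymb}[equation]{Table of Symbols}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diam}{diam}

\title[Mahler's classification of binomial series]{Mahler's classification of binomial series in positive characteristic and explicit formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

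\begin{document}

\begin{abstract}
Mend\`es France and van der Poorten showed that the binomial series $(1+1/\theta)^{a}$ in characteristic $p$ is transcendental for every irrational $p$-adic integer $a$. We give an exact formula for its Mahler and Koksma exponents in every degree. It follows that these series are $T$-numbers for a set of $a$ of full Hausdorff dimension, which includes every $a$ with Sturmian digits, and that one of them is an $S$-number if and only if the $p$-adic Littlewood conjecture for real numbers is false.
\end{abstract}

\keywords{Mahler's classification, $T$-numbers, binomial series, transcendence measures, $p$-adic Littlewood conjecture}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{MP86}, Mend\`es France and van der Poorten prove a positive characteristic analogue of the Gelfond--Schneider theorem: an algebraic $1$-unit different from $1$, raised to an irrational $p$-adic power, is transcendental. Here we ask how well these powers can be approximated by algebraic elements, and hence where they lie in Mahler's classification. We compute the Mahler and Koksma exponents of $(1+1/\theta)^{a}$ exactly. The formula shows that this classical family is a large source of $T$-numbers, the class for which examples have been hardest to find.

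\subsection{Mahler's classification in positive characteristic}
Let $\FF_q$ be a finite field of characteristic $p$. Put $A:=\FF_q[\theta]$, $K:=\FF_q(\theta)$ and $K_\infty:=\FF_q(\!(1/\theta)\!)$, with absolute value normalized by $|\theta|=q$. The height $H(P)$ of $P\in A[X]$ is the largest absolute value of its coefficients. The height $H(\alpha)$ of an element $\alpha$ algebraic over $K$ is that of its minimal polynomial over $A$.

For $\xi\in K_\infty$ and $n\geq 1$, Mahler's exponent $w_n(\xi)$ is the supremum of the real numbers $w$ for which
\[ 0<|P(\xi)|\leq H(P)^{-w} \]
has infinitely many solutions $P\in A[X]$ of degree at most $n$. Koksma's exponent $w_n^{*}(\xi)$ is the supremum of the $w$ for which
\[ 0<|\xi-\alpha|\leq H(\alpha)^{-w-1} \]
has infinitely many solutions $\alpha$, in an algebraic closure of $K_\infty$, of degree at most $n$ over $K$. Following Mahler~\cite{M32} and Bundschuh~\cite{Bu78}, a transcendental $\xi$ is called
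\begin{itemize}
\item an $S$-number if $w_n(\xi)/n$ is bounded;
\item a $T$-number if every $w_n(\xi)$ is finite but $w_n(\xi)/n$ is unbounded;
\item a $U$-number if some $w_n(\xi)$ is infinite. The least such $n$ is its degree.
\end{itemize}
The type of a $T$-number is
\[ \tau(\xi):=\limsup_{n\to\infty}\frac{\log w_n(\xi)}{\log n}\in[1,\infty]. \]
We refer to~\cite{BK22} for the general theory.

The existence of real $T$-numbers was open for more than thirty years until Schmidt~\cite{S70} constructed some by an inductive procedure, and no classical constant is known to be one (see~\cite[Chap.~3 and~7]{B04}). In $K_\infty$ their existence is due to Ooto~\cite{O19}, whose examples are infinite sums of algebraic series of rapidly increasing degrees, designed for that purpose.

\subsection{Statement of the main result}
Put $z:=1+1/\theta$. For $a=\sum_{k\geq 0}a_kp^k\in\ZZ_p$ with digits $0\leq a_k\leq p-1$, the binomial series is
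\[ z^{a}:=\sum_{i\geq 0}\binom{a}{i}\theta^{-i}=\prod_{k\geq 0}\bigl(1+\theta^{-p^k}\bigr)^{a_k}\in K_\infty. \]
We attach to $a$ the points
\begin{equation}\label{E:xk}
x_k(a):=\frac{a_0+a_1p+\cdots+a_{k-1}p^{k-1}}{p^k}\in\RR/\ZZ\qquad(k\geq 0),
\end{equation}
and denote by $\Omega(a)$ the set of limit points of this sequence. Writing $\|\cdot\|$ for the distance to the nearest integer, we put
\[ \delta_n(a):=\min\bigl\{\|mx\| : 1\leq m\leq n,\ x\in\Omega(a)\bigr\}. \]
Throughout, $1/0$ means $\infty$. Our main result is the following formula.

\begin{theorem}\label{T:Main}
For every $a\in\ZZ_p\setminus\QQ$ and every $n\geq 1$ we have
\[ w_n(z^{a})=w_n^{*}(z^{a})=\frac{1}{\delta_n(a)}-1. \]
\end{theorem}

So the class of $z^a$ is determined by the rational approximations of the real numbers in $\Omega(a)$. This set is stable under multiplication by $p$, which brings in the $p$-adic Littlewood conjecture of de Mathan and Teuli\'e~\cite{MT04}. That conjecture predicts that
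\begin{equation}\label{E:pLC}
\inf_{m\geq 1}\ m\,|m|_p\,\|mx\|=0\quad\text{for every }x\in\RR.
\end{equation}

\begin{theorem}\label{T:Classes}
Let $u\in K_\infty$ be algebraic over $K$ with $0<|u-1|<1$, and let $a$ range over $\ZZ_p\setminus\QQ$.
\begin{enumerate}
\item The series $u^a$ is a $U$-number if $\Omega(a)$ contains a rational point. It is an $S$-number if $\inf\{m\|mx\| : m\geq 1,\ x\in\Omega(a)\}>0$. In all other cases it is a $T$-number.
\item There is an $a$ for which $u^a$ is an $S$-number if and only if \eqref{E:pLC} is false.
\item The set of $a$ giving $U$-numbers has full Haar measure. The sets of $a$ giving $T$-numbers and $S$-numbers have Hausdorff dimension $1$ and $0$ respectively.
\end{enumerate}
\end{theorem}

For many explicit digit sequences the criterion can be checked and the type can be computed.

\begin{theorem}\label{T:Sturmian}
Let $u$ be as above. Suppose that the digits of $a\in\ZZ_p$ form a Sturmian sequence, and let $Q_k$ be the denominators of the convergents of its slope. Then $u^a$ is a $T$-number of type
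\[ \tau(u^a)=1+\limsup_{k\to\infty}\frac{Q_{k+1}}{Q_k}. \]
\end{theorem}

For instance, if $\varphi$ is the golden ratio, then $\prod_{k\geq 1}\bigl(1+\theta^{-p^{\lfloor k\varphi\rfloor}}\bigr)$ is a $T$-number of type $\varphi^2$.

\subsection{Some remarks}
We now compare these statements with earlier work and indicate their limits.
\begin{enumerate}
\item The theorem of~\cite{MP86} and its extension to algebraic independence in~\cite{AMP88} are qualitative. Theorem~\ref{T:Main} gives the optimal exponent in a transcendence measure for $z^a$. Corollary~\ref{C:Several} does the same for several powers of $z$ at once.

\item In characteristic zero, Mahler's Pad\'e approximations~\cite{M31} show that a formal binomial series with irrational exponent has $w_n=n$ for all $n$. In characteristic $p$ the Frobenius map produces better approximations, as Mahler observed in~\cite{M49} and Osgood~\cite{Os75} observed for radicals. Our lower bounds for the exponents use the same mechanism. The main point of Theorem~\ref{T:Main} is that no other polynomial does better.

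\item The upper bounds rest on Lemma~\ref{L:Technical}. Its closest predecessor is a theorem of Massey, Costello and Justesen~\cite{MCJ73}: a polynomial in characteristic $p$ whose order at $1$ has base $p$ digits $r_k$ has at least $\prod_k(r_k+1)$ terms. We also argue by induction on the digits, but we bound the spread of the terms in place of their number.

\item Theorem~\ref{T:Classes} does not decide whether the $S$-class occurs. It shows that this question is equivalent to \eqref{E:pLC}, which we neither prove nor disprove. The dimension statements use the theorem of Einsiedler and Kleinbock~\cite{EK07} on the exceptions to \eqref{E:pLC}.

\item Our method depends on the identity $z^p=1+\theta^{-p}$. It gives no information on the class of a real number such as $2^{\sqrt 2}$.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{S:Prelim} collects elementary facts about $z^a$ and $\Omega(a)$. In Section~\ref{S:Linear} we compute the exponent of an arbitrary linear form in powers of $z$ and deduce Theorem~\ref{T:Main}. The key estimate there, Proposition~\ref{P:Height}, is a case of a technical lemma proved in Section~\ref{S:Technical}. In Section~\ref{S:Base} we show that the class and the type of $u^a$ do not depend on $u$. Theorems~\ref{T:Classes} and~\ref{T:Sturmian} are proved in Section~\ref{S:Classes}, which ends with two examples.

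\section{Binomial series and their digits}\label{S:Prelim}
This section fixes notation and describes $\Omega(a)$ in terms of the digits of $a$.

\subsection{Notation}
\begin{tablesymb}
The notation below is in force in all sections.

\smallskip
\noindent
\begin{tabular}{lcl}
$\NN$ & $=$ & $\{1,2,3,\ldots\}$.\\
$\pi$ & $=$ & $1/\theta$, so that $z=1+\pi$.\\
$\ord$ & $=$ & the valuation of $K_\infty$ with $\ord\pi=1$.\\
$\cD$ & $=$ & $\{0,1,\ldots,p-1\}$.\\
$\sigma$ & $=$ & the shift $(s_1,s_2,\ldots)\mapsto(s_2,s_3,\ldots)$ on $\cD^{\NN}$.\\
$\val(s)$ & $=$ & $\sum_{j\geq 1}s_jp^{-j}\in\RR/\ZZ$ for $s\in\cD^{\NN}$.\\
$\diam Y$ & $=$ & $\max Y-\min Y$ for a nonempty finite set $Y\subset\RR$.
\end{tabular}
\end{tablesymb}

Since $z^{p^k}=1+\pi^{p^k}$, for $e,e'\in\ZZ_p$ we have
\begin{equation}\label{E:Congruence}
e\equiv e'\pmod{p^k}\quad\Longrightarrow\quad z^{e}\equiv z^{e'}\pmod{\pi^{p^k}}.
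\end{equation}
Moreover, the substitution $\pi\mapsto\pi^p$ sends $z^e$ to $z^{pe}$.

\begin{lemma}\label{L:Independent}
The series $z^e$ for $e\in\ZZ_p$ are linearly independent over $\FF_q$.
\end{lemma}
\begin{proof}
Finitely many distinct exponents remain distinct modulo some $p^k$. Now use \eqref{E:Congruence} and the fact that $1,z,\ldots,z^{p^k-1}$ is a basis of $\FF_q[\pi]/(\pi^{p^k})$.
\end{proof}

\subsection{The limit set}
The map $x_k:\ZZ_p\to\RR/\ZZ$ of \eqref{E:xk} is a group homomorphism, and $px_k=x_{k-1}$ for $k\geq 1$. Note that
\begin{equation}\label{E:LeastResidue}
p^k\|x_k(e)\|=\min\bigl\{|b| : b\in\ZZ,\ b\equiv e\!\!\pmod{p^k}\bigr\},
\end{equation}
where $|b|$ is the usual absolute value of the integer $b$. We define
\[ \delta(e):=\liminf_{k\to\infty}\|x_k(e)\|. \]
Then $\delta(-e)=\delta(pe)=\delta(e)$, and $\delta(ma)=\min_{x\in\Omega(a)}\|mx\|$ for $m\in\ZZ$. Therefore
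\begin{equation}\label{E:deltan}
\delta_n(a)=\min_{1\leq m\leq n}\delta(ma)=\min_{1\leq m\leq n,\ p\nmid m}\delta(ma).
\end{equation}

\begin{definition}
For $a\in\ZZ_p$, let $\Sigma(a)\subset\cD^{\NN}$ be the set of limit points of the sequences $(a_{k-1},a_{k-2},\ldots,a_0,0,0,\ldots)$ as $k\to\infty$.
\end{definition}

The following properties follow from the compactness of $\cD^{\NN}$ and the continuity of $\sigma$ and $\val$.
\begin{itemize}
\item $\Sigma(a)$ is nonempty, compact and stable under $\sigma$.
\item A finite word is a prefix of an element of $\Sigma(a)$ if and only if its reversal occurs infinitely often in $(a_k)$.
\item $\Omega(a)=\val(\Sigma(a))$. In particular, $p\,\Omega(a)\subset\Omega(a)$.
\end{itemize}
Thus $\Omega(a)$ contains a rational point exactly when $\Sigma(a)$ contains an eventually periodic sequence. This is the case whenever $a$ is rational.

\section{Linear forms in binomial series}\label{S:Linear}
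A polynomial in $z^a$ is a linear form in $1,z^a,\ldots,z^{na}$. It is no harder to treat arbitrary exponents, and we do so in this section.

\subsection{The formula for linear forms}
For $\xi_0,\ldots,\xi_n\in K_\infty$, let $\omega(\xi_0,\ldots,\xi_n)$ be the supremum of the $w$ for which
\[ 0<|A_0\xi_0+\cdots+A_n\xi_n|\leq\bigl(\max_j|A_j|\bigr)^{-w} \]
has infinitely many solutions in $A^{n+1}$. We fix $n\geq 1$ and $e_0,\ldots,e_n\in\ZZ_p$ with $e_i-e_j\notin\ZZ$ for $i\neq j$, and we put
\[ \gamma_k:=\min_{i\neq j}\|x_k(e_i-e_j)\|,\qquad \gamma:=\liminf_{k\to\infty}\gamma_k=\min_{i\neq j}\delta(e_i-e_j). \]

\begin{theorem}\label{T:Linear}
The series $z^{e_0},\ldots,z^{e_n}$ are linearly independent over $K$, and
\[ \omega(z^{e_0},\ldots,z^{e_n})=\frac1\gamma-1. \]
\end{theorem}

\subsection{A lower bound for the height}
The next estimate will be deduced from the Technical Lemma~\ref{L:Technical} in Section~\ref{S:Technical}.

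\begin{proposition}\label{P:Height}
Let $B_0,\ldots,B_n\in\FF_q[z]$ have degree at most $N$ and not all be zero. Then $f:=\sum_jB_jz^{e_j}$ is nonzero. If $\ord f=\sum_kr_kp^k$ with $r_k\in\cD$, then
\[ N\geq\sum_{k\geq 0}r_kp^k\gamma_k. \]
\end{proposition}

\subsection{Proof of Theorem~\ref{T:Linear}}
Let $(A_0,\ldots,A_n)\in A^{n+1}$ be nonzero and write $\max_j|A_j|=q^N$. Each $B_j:=\pi^NA_j$ is a polynomial of degree at most $N$ in $\pi$, and hence also in $z$. By Proposition~\ref{P:Height}, the series $f=\pi^N\sum_jA_jz^{e_j}$ is nonzero. This proves the linear independence.

For the upper bound on $\omega$ we may assume that $\gamma>0$. Fix $0<\gamma'<\gamma$ and choose $k_0$ such that $\gamma_k\geq\gamma'$ for all $k\geq k_0$. The digits of $\ord f$ with index below $k_0$ contribute less than $p^{k_0}$ to $\ord f$, so Proposition~\ref{P:Height} gives
\[ N\geq\gamma'\bigl(\ord f-p^{k_0}\bigr). \]
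Consequently
\[ \Bigl|\sum_jA_jz^{e_j}\Bigr|=q^{N-\ord f}\geq q^{-p^{k_0}}\bigl(q^N\bigr)^{1-1/\gamma'}. \]
Letting $\gamma'$ tend to $\gamma$, we obtain $\omega\leq 1/\gamma-1$.

For the lower bound, choose $i\neq j$ and an infinite set of $k$ along which $\|x_k(e_i-e_j)\|\to\gamma$. By \eqref{E:LeastResidue} there are integers $b_k\equiv e_i-e_j\pmod{p^k}$ with $|b_k|/p^k\to\gamma$ along this set. No integer occurs infinitely often among the $b_k$, because $e_i-e_j\notin\ZZ$. Passing to a subsequence and interchanging $i$ and $j$ if necessary, we may assume that $b_k\to+\infty$. The linear form
\[ \theta^{b_k}z^{e_i}-(\theta+1)^{b_k}z^{e_j}=\theta^{b_k}\bigl(z^{e_i}-z^{e_j+b_k}\bigr) \]
is nonzero and its two coefficients have absolute value $q^{b_k}$. By \eqref{E:Congruence}, its absolute value is at most $q^{b_k-p^k}$. Hence $\omega\geq 1/\gamma-1$. \qed

\medskip
Applying the theorem to monomials gives the exact exponent in a measure of algebraic independence.

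\begin{corollary}\label{C:Several}
Let $c_1,\ldots,c_r\in\ZZ_p$ be such that $1,c_1,\ldots,c_r$ are linearly independent over $\QQ$, and let $n\geq 1$. Consider polynomials $P\in A[X_1,\ldots,X_r]$ of degree at most $n$ in each variable. The supremum of the $w$ for which $|P(z^{c_1},\ldots,z^{c_r})|\leq H(P)^{-w}$ holds for infinitely many such $P$ is
\[ \max_{\mathbf m}\ \frac{1}{\delta(m_1c_1+\cdots+m_rc_r)}-1, \]
where $\mathbf m=(m_1,\ldots,m_r)$ runs over the nonzero integer vectors with all $|m_i|\leq n$.
\end{corollary}
\begin{proof}
Take for the $e_j$ the numbers $i_1c_1+\cdots+i_rc_r$ with $0\leq i_1,\ldots,i_r\leq n$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}
Put $\xi:=z^a$. Theorem~\ref{T:Linear} with $e_j=ja$, together with \eqref{E:deltan}, shows that $\xi$ is transcendental and that $w_n(\xi)=1/\delta_n(a)-1$.

If $\alpha$ has minimal polynomial $P$ and $|\xi-\alpha|\leq 1$, then $|\alpha|\leq 1$ and
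\[ |P(\xi)|=|P(\xi)-P(\alpha)|\leq H(P)\,|\xi-\alpha|. \]
Therefore $w_n^*(\xi)\leq w_n(\xi)$.

For the reverse inequality, use \eqref{E:deltan} to choose $m\leq n$ prime to $p$ with $\delta(ma)=\delta_n(a)$. As in the previous proof, along an infinite set of $k$ there are integers $b_k\equiv ma\pmod{p^k}$ with $|b_k|\to\infty$ and $|b_k|/p^k\to\delta_n(a)$. The element $\alpha_k:=z^{b_k/m}\in K_\infty$ is a root of $X^m-z^{b_k}$. Its degree is thus at most $n$, and Gauss's lemma gives $H(\alpha_k)\leq q^{|b_k|}$. Since $b_k/m\equiv a\pmod{p^k}$, we have
\[ 0<|\xi-\alpha_k|\leq q^{-p^k}\leq H(\alpha_k)^{-p^k/|b_k|}. \]
The $\alpha_k$ converge to $\xi$, so infinitely many of them are distinct. It follows that $w_n^*(\xi)+1\geq 1/\delta_n(a)$. \qed

\begin{example}
Theorem~\ref{T:Linear} also covers radicals. Let $d\geq 2$ be prime to $p$ and let $1\leq n<d$. The set $\Omega(1/d)$ consists of the classes $-p^i/d$ for $i\geq 0$, so $\delta_n(1/d)=1/d$. Hence $w_n(z^{1/d})=d-1$. For $n=1$ this is the equality in Liouville's bound found by Osgood~\cite{Os75}.
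\end{example}

\section{Proof of the technical lemma}\label{S:Technical}
We now prove Proposition~\ref{P:Height}. For the induction it is convenient to give each term of a sum both a $p$-adic exponent and a real position, with only a separation condition linking the two.

\subsection{Orders of vanishing and diameters}
We start with the case of a single digit.

\begin{lemma}\label{L:OneDigit}
Let $g=\sum_{b\in\cD}g_bz^b\in\FF_q[z]$ be nonzero and put $r:=\ord g$. Then $r\leq p-1$, and at least $r+1$ of the $g_b$ are nonzero.
\end{lemma}
\begin{proof}
The first assertion holds because $\deg g\leq p-1$. Applying $(z\,d/dz)^i$ and evaluating at $z=1$ gives $\sum_bg_bb^i=0$ for $0\leq i<r$. The elements of $\cD$ are distinct in $\FF_q$. By Vandermonde's determinant, this system has no nonzero solution with at most $r$ nonzero entries.
\end{proof}

\begin{lemma}[Technical Lemma]\label{L:Technical}
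Let $S$ be a nonempty finite set, $\varepsilon:S\to\ZZ_p$ an injective map and $\lambda:S\to\RR$ any map. Let $d_0,d_1,\ldots$ be nonnegative real numbers such that, for all $k\geq 0$ and all distinct $s,s'\in S$,
\begin{equation}\label{E:Separation}
\varepsilon(s)\equiv\varepsilon(s')\pmod{p^k}\quad\Longrightarrow\quad|\lambda(s)-\lambda(s')|\geq d_k.
\end{equation}
Let $f=\sum_{s\in S}c_sz^{\varepsilon(s)}$ with all $c_s\in\FF_q^\times$, and write $\ord f=\sum_kr_kp^k$ with $r_k\in\cD$. Then
\[ \diam\lambda(S)\geq\sum_{k\geq 0}r_kd_k. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Independent}, $\ord f$ is finite, and we use induction on it. There is nothing to prove if $\ord f=0$, so assume that $\ord f\geq 1$.

For $b\in\cD$ put
\[ S_b:=\{s\in S:\varepsilon(s)\equiv b\!\!\pmod p\},\qquad f_b:=\sum_{s\in S_b}c_sz^{(\varepsilon(s)-b)/p}. \]
Regarding these as power series in $\pi$, we have
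\[ f(\pi)=\sum_{b\in\cD}z^b\,f_b(\pi^p). \]
Let $\nu:=\min_b\ord f_b$, and let $g_b$ be the coefficient of $\pi^\nu$ in $f_b$. Then $g:=\sum_bg_bz^b$ is nonzero and
\[ f\equiv\pi^{p\nu}g\pmod{\pi^{p\nu+p}}. \]
Since $\ord g\leq p-1$, we get $\ord f=p\nu+\ord g$. Comparing digits,
\[ \ord g=r_0\qquad\text{and}\qquad\nu=\sum_{k\geq 0}r_{k+1}p^k<\ord f. \]
By Lemma~\ref{L:OneDigit}, the set $I:=\{b\in\cD:\ord f_b=\nu\}$ has at least $r_0+1$ elements.

For $b\in I$, consider the set $S_b$ with the exponents $(\varepsilon(s)-b)/p$ and the same positions $\lambda(s)$. It satisfies \eqref{E:Separation} with $d_{k+1}$ in place of $d_k$. The induction hypothesis therefore gives
\begin{equation}\label{E:Induction}
\diam\lambda(S_b)\geq\sum_{k\geq 1}r_kd_k\qquad(b\in I).
\end{equation}
The sets $S_b$ are disjoint. By \eqref{E:Separation} with $k=0$, the numbers $\min\lambda(S_b)$ for $b\in I$ are at mutual distance at least $d_0$. So if $b\in I$ is chosen to make $\min\lambda(S_b)$ as large as possible, then
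\[ \min\lambda(S_b)\geq\min\lambda(S)+r_0d_0. \]
Adding \eqref{E:Induction} for this $b$, we find that
\[ \max\lambda(S)\geq\max\lambda(S_b)\geq\min\lambda(S)+\sum_{k\geq 0}r_kd_k. \qedhere \]
\end{proof}

\subsection{Proof of Proposition~\ref{P:Height}}
Write $B_j=\sum_{i=0}^Nc_{ij}z^i$, and let $S$ be the set of pairs $(i,j)$ with $c_{ij}\neq 0$. Put
\[ \varepsilon(i,j):=i+e_j,\qquad\lambda(i,j):=i,\qquad d_k:=p^k\gamma_k. \]
The map $\varepsilon$ is injective because the $e_j$ are distinct modulo $\ZZ$. In particular, $f\neq 0$ by Lemma~\ref{L:Independent}.

Suppose that $(i,j)\neq(i',j')$ and $i+e_j\equiv i'+e_{j'}\pmod{p^k}$. If $j\neq j'$, then $|i-i'|\geq d_k$ by \eqref{E:LeastResidue}. If $j=j'$, then $|i-i'|\geq p^k\geq d_k$. So \eqref{E:Separation} holds. As $\diam\lambda(S)\leq N$, the proposition follows from Lemma~\ref{L:Technical}. \qed

\section{Powers of algebraic $1$-units}\label{S:Base}
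To pass from $z$ to an arbitrary algebraic $1$-unit, we compare exponents over different ground fields by the usual device of taking norms.

\subsection{Exponents over other ground fields}
Let $L\subset K_\infty$ be a function field in one variable over $\FF_q$, and let $\widehat L$ be its closure. The inclusion defines a place $\infty_L$ of $L$ of degree one. We identify each place $v$ with its normalized valuation, and for nonzero $P\in L[X]$ we write $v(P)$ for the least valuation of a coefficient of $P$.

Let $\xi\in\widehat L$ be transcendental over $L$ with $|\xi|=1$. Put
\[ h_L(P):=-\sum_v\deg(v)\,v(P),\qquad c_L(P):=\infty_L\bigl(P(\xi)\bigr)-\infty_L(P), \]
and define
\[ W_n(\xi,L):=\limsup_{\deg P\leq n,\ h_L(P)\to\infty}\frac{c_L(P)}{h_L(P)}. \]
Both $h_L$ and $c_L$ are unchanged when $P$ is multiplied by an element of $L^\times$. In the definition of $w_n$ one may restrict to primitive $P\in A[X]$, and for these $H(P)=q^{h_K(P)}$ and $c_K(P)=\ord P(\xi)+h_K(P)$. Hence
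\[ W_n(\xi,K)=w_n(\xi)+1. \]

\begin{lemma}\label{L:Norm}
Let $L_0\subset L$ be two such fields with $[L:L_0]\leq D$, and assume that $\xi\in\widehat{L_0}$. Then
\[ D^{-1}W_n(\xi,L_0)\leq W_n(\xi,L)\leq W_{Dn}(\xi,L_0). \]
\end{lemma}
\begin{proof}
For $P\in L_0[X]$ we have $h_L(P)=[L:L_0]\,h_{L_0}(P)$ and $c_L(P)\geq c_{L_0}(P)$. This gives the first inequality.

Now let $P\in L[X]$ be nonzero of degree at most $n$. Its norm $P_0\in L_0[X]$ is nonzero of degree at most $Dn$. For every place $v_0$ of $L_0$, Gauss's lemma gives
\[ v_0(P_0)=\sum_{v\mid v_0}f_v\,v(P), \]
where $f_v$ is the residue degree. Summing over $v_0$ with weights $\deg(v_0)$ shows that $h_{L_0}(P_0)=h_L(P)$. Furthermore, $P_0(\xi)$ is the product of the local norms of $P(\xi)$ at the places above $\infty_{L_0}$, so that
\[ c_{L_0}(P_0)=\sum_{v\mid\infty_{L_0}}f_v\,\bigl(v(P(\xi))-v(P)\bigr). \]
Every term is nonnegative since $\xi$ is a unit of $\widehat{L_0}$, and the term for $v=\infty_L$ is $c_L(P)$. This gives the second inequality.
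\end{proof}

\subsection{Independence of the base}
\begin{proposition}\label{P:Base}
Let $u$ be as in Theorem~\ref{T:Classes} and let $a\in\ZZ_p\setminus\QQ$. Then $u^a$ and $z^a$ lie in the same one of the classes $S$, $T$, $U$. If they are $T$-numbers, they have the same type.
\end{proposition}
\begin{proof}
Put $\theta_0:=1/(u-1)$ and $K_0:=\FF_q(\theta_0)$. Then $\widehat{K_0}=\FF_q(\!(1/\theta_0)\!)$ and $u^a=(1+1/\theta_0)^a$. Thus $u^a$ is transcendental over $K_0$ and $W_n(u^a,K_0)=w_n(z^a)+1$.

The field $L:=K(u)$ is finite over both $K$ and $K_0$, say of degree at most $D$ over each. Applying Lemma~\ref{L:Norm} to these two extensions, we obtain
\[ w_n(u^a)+1\leq D\bigl(w_{Dn}(z^a)+1\bigr),\qquad w_n(z^a)+1\leq D\bigl(w_{Dn}(u^a)+1\bigr) \]
for all $n$. Both assertions follow.
\end{proof}

\section{The classification and explicit $T$-numbers}\label{S:Classes}
In this section we prove Theorems~\ref{T:Classes} and~\ref{T:Sturmian}. By Proposition~\ref{P:Base} we may take $u=z$.

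\subsection{The three classes}
By Theorem~\ref{T:Main}, $w_n(z^a)$ is infinite exactly when $\Omega(a)$ contains a rational point with denominator at most $n$. So $z^a$ is a $U$-number if and only if $\Omega(a)$ contains a rational point, and its degree is then the least denominator of such a point.

Likewise, $z^a$ is an $S$-number if and only if there is $c>0$ with $\delta_n(a)\geq c/n$ for all $n$. This condition is equivalent to
\begin{equation}\label{E:Bad}
m\|mx\|\geq c\quad\text{for all }m\geq 1\text{ and }x\in\Omega(a).
\end{equation}
This proves Theorem~\ref{T:Classes}\,(1).

\subsection{The $p$-adic Littlewood conjecture}
For $c>0$, let
\[ \mathcal B_c:=\bigl\{x\in\RR/\ZZ: m\|mp^jx\|\geq c\text{ for all }m\geq 1,\ j\geq 0\bigr\}. \]
This set is compact, is stable under multiplication by $p$ and contains no rational point. The union of the $\mathcal B_c$ is the set of counterexamples to \eqref{E:pLC}. Since $p\,\Omega(a)\subset\Omega(a)$, condition \eqref{E:Bad} says that $\Omega(a)\subset\mathcal B_c$. As $\Omega(a)$ is nonempty, an $S$-number $z^a$ yields a counterexample.

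Conversely, suppose that $\mathcal B_c\neq\emptyset$. By compactness, $\mathcal B:=\bigcap_{j\geq 0}p^j\mathcal B_c$ is nonempty and $p\mathcal B=\mathcal B$. We can therefore choose $y_0,y_1,\ldots\in[0,1)$ representing points of $\mathcal B$ with $py_{k+1}\equiv y_k\pmod 1$. Put $a_k:=py_{k+1}-y_k\in\cD$ and $a:=\sum_ka_kp^k$. By induction on $k$,
\[ y_k=\frac{y_0+a_0+a_1p+\cdots+a_{k-1}p^{k-1}}{p^k}. \]
Hence $\|x_k(a)-y_k\|\leq p^{-k}$, and so $\Omega(a)\subset\mathcal B_c$. In particular $a$ is irrational, and $z^a$ is an $S$-number. This proves Theorem~\ref{T:Classes}\,(2).

\subsection{The sizes of the classes}
We give $\ZZ_p$ its usual metric, for which it has Hausdorff dimension one. We need two known results.
\begin{itemize}
\item The set of counterexamples to \eqref{E:pLC} has Hausdorff dimension zero (Einsiedler and Kleinbock~\cite{EK07}).
\item Let $Y\subset\cD^{\NN}$ be nonempty, closed and stable under $\sigma$, and let $N_\ell(Y)$ be its number of words of length $\ell$. Then $\val(Y)$ has Hausdorff dimension $\lim_\ell\ell^{-1}\log_pN_\ell(Y)$ (Furstenberg~\cite[Prop.~III.1]{F67}). The same holds for the set of $p$-adic integers with digit sequence in $Y$, since both dimensions can be computed with cylinders.
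\end{itemize}

\subsubsection{$U$-numbers}
Almost every $a$ has arbitrarily long runs of zeros among its digits. For such $a$ we have $0\in\Omega(a)$, so $z^a$ is a $U$-number for almost every $a$.

\subsubsection{$S$-numbers}
It suffices to show, for each $c>0$ with $\mathcal B_c\neq\emptyset$, that $\{a:\Omega(a)\subset\mathcal B_c\}$ has dimension zero. Put $Y:=\val^{-1}(\mathcal B_c)$. The two results above give $\ell^{-1}\log_pN_\ell(Y)\to 0$.

Fix $\ell$. If $\Omega(a)\subset\mathcal B_c$, then $\Sigma(a)\subset Y$. Hence, from some index $k_0$ on, every block of $\ell$ digits of $a$ is the reversal of a word of $Y$. For fixed $k_0$ and every $j$, the $a$ with this property are covered by $p^{k_0}N_\ell(Y)^j$ balls of radius $p^{-k_0-j\ell}$. Taking the union over $k_0$, we see that the dimension is at most $\ell^{-1}\log_pN_\ell(Y)$. Now let $\ell\to\infty$.

\subsubsection{$T$-numbers}
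Let $\beta\geq 3$ be an integer. If the digit sequence of $a$ contains no $\beta$-th power of a nonempty word, then neither does any element of $\Sigma(a)$. In that case $a$ is irrational and $z^a$ is not a $U$-number.

We estimate the number $C_n$ of words of length $n$ without $\beta$-th powers by a standard counting argument (cf.~\cite{R20}). If appending a letter to such a word creates the $\beta$-th power of a word of length $\ell$, then the result is determined by its first $n+1-(\beta-1)\ell$ letters. Hence
\[ C_{n+1}\geq pC_n-\sum_{\ell\geq 1}C_{n+1-(\beta-1)\ell}, \]
where terms with negative index are zero. Given $1<\rho<p$, take $\beta$ so large that $p-\sum_{\ell\geq 1}\rho^{1-(\beta-1)\ell}\geq\rho$. Induction on $n$ then gives $C_{n+1}\geq\rho\,C_n$.

By compactness, the words occurring in infinite sequences without $\beta$-th powers have the same exponential growth rate as $C_n$. So the corresponding set of $a$ has dimension at least $\log_p\rho$. Removing the $a$ which give $S$-numbers does not change this dimension. Letting $\rho\to p$ completes the proof of Theorem~\ref{T:Classes}. \qed

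\subsection{Proof of Theorem~\ref{T:Sturmian}}
A Sturmian sequence has exactly $h+1$ factors of length $h$ for every $h$, and it is uniformly recurrent and not eventually periodic. Let $R(\ell)$ be the greatest length of a factor of $(a_k)$ having period $\ell$. It is finite, and a theorem of Vandeth~\cite{V00} (see also~\cite{BHZ06}) states that
\begin{equation}\label{E:Index}
E:=\limsup_{\ell\to\infty}\frac{R(\ell)}{\ell}=2+\limsup_{k\to\infty}\frac{Q_{k+1}}{Q_k}.
\end{equation}
Since every $R(\ell)$ is finite, $\Sigma(a)$ contains no eventually periodic sequence. Thus $a$ is irrational and all the $w_n(z^a)$ are finite. We will prove that
\begin{equation}\label{E:Type}
\limsup_{n\to\infty}\frac{\log\bigl(1/\delta_n(a)\bigr)}{\log n}=E-1.
\end{equation}
As $E-1>1$, the theorem follows from \eqref{E:Index}, \eqref{E:Type} and Theorem~\ref{T:Main}.

\subsubsection{The lower bound}
Every factor of $(a_k)$ occurs infinitely often, so some $s\in\Sigma(a)$ has a prefix of length $R(\ell)$ with period $\ell$. Then $\val(s)$ is within $p^{-R(\ell)}$ of a fraction with denominator $p^\ell-1$. Hence
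\[ \delta_{p^\ell}(a)\leq p^{\ell-R(\ell)}, \]
and the left side of \eqref{E:Type} is at least $E-1$.

\subsubsection{The upper bound}
We may assume that $E<\infty$. No element of $\Sigma(a)$ is eventually constant, so $\val$ is injective on $\Sigma(a)$. By compactness there is $\kappa>0$ such that
\begin{equation}\label{E:Kappa}
\|\val(s)-\val(s')\|\geq\kappa\quad\text{for all }s,s'\in\Sigma(a)\text{ with }s_1\neq s_1'.
\end{equation}

Let $s\in\Sigma(a)$ and let $m\geq 1$ be prime to $p$. Put $x:=\val(s)$ and $\epsilon:=\|mx\|$, and choose $y\in\frac1m\ZZ$ with $\|x-y\|=\epsilon/m$. Let $h$ be the least integer with $p^h\geq 2m$, so that $p^{h+1}<2p^2m$. If $p^{h+1}\epsilon\geq 1/2$, then
\begin{equation}\label{E:CaseOne}
\epsilon>\frac{1}{4p^2m}.
\end{equation}

Suppose instead that $p^{h+1}\epsilon<1/2$. Two of the $h+2$ words $s_{i+1}\cdots s_{i+h}$ with $0\leq i\leq h+1$ coincide, say those with indices $i<j$. Then $\|(p^j-p^i)x\|\leq p^{-h}$, and so
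\[ \|(p^j-p^i)y\|\leq p^{-h}+p^{h+1}\frac{\epsilon}{m}<\frac1m. \]
Thus $(p^j-p^i)y\in\ZZ$. Since $p\nmid m$, we get $(p^\ell-1)y\in\ZZ$ for $\ell:=j-i\leq h+1$.

The prefix of $s$ of length $R(\ell)+1$ does not have period $\ell$. So there is $t\geq 0$ with $t+\ell\leq R(\ell)$ and $s_{t+1}\neq s_{t+\ell+1}$. Applying \eqref{E:Kappa} to $\sigma^ts$ and $\sigma^{t+\ell}s$ gives
\begin{equation}\label{E:CaseTwo}
\kappa\leq\|p^t(p^\ell-1)x\|=\|p^t(p^\ell-1)(x-y)\|\leq p^{R(\ell)}\frac{\epsilon}{m}.
\end{equation}

Fix $\eta>0$. There is a constant $C$ with $R(\ell)\leq(E+\eta)\ell+C$ for all $\ell$, and we have $p^\ell<2p^2m$. Because $E\geq 2$, each of \eqref{E:CaseOne} and \eqref{E:CaseTwo} implies that
\[ \|mx\|\geq c_\eta\,m^{1-E-\eta} \]
for some $c_\eta>0$ independent of $m$ and $x$. By \eqref{E:deltan}, it follows that $\delta_n(a)\geq c_\eta n^{1-E-\eta}$. This proves \eqref{E:Type}. \qed

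\begin{example}
Let $a=\sum_{k\geq 1}p^{\lfloor k\varphi\rfloor}$. Its digits form a Sturmian sequence of slope $1/\varphi$, for which $Q_{k+1}/Q_k\to\varphi$. Hence
\[ z^a=\prod_{k\geq 1}\Bigl(1+\theta^{-p^{\lfloor k\varphi\rfloor}}\Bigr) \]
is a $T$-number of type $1+\varphi=(3+\sqrt5)/2$. A slope with unbounded partial quotients gives a $T$-number of infinite type.
\end{example}

\begin{example}
Let $p=2$, let $(t_k)_{k\geq 0}=0,1,1,0,1,0,0,1,\ldots$ be the Thue--Morse sequence, and put $a:=\sum_kt_k2^k$. This sequence contains no cube, so $\Omega(a)$ has no rational point. It is uniformly recurrent and its set of factors is closed under reversal, so $\Omega(a)$ contains the Thue--Morse constant $\sum_kt_k2^{-k-1}$. Badziahin and Zorin~\cite{BZ15} proved that this constant is not badly approximable. By Theorem~\ref{T:Classes}\,(1), the product
\[ \prod_{k\,:\,t_k=1}\bigl(1+\theta^{-2^k}\bigr)=(1+\theta^{-2})(1+\theta^{-4})(1+\theta^{-16})(1+\theta^{-128})\cdots \]
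is a $T$-number in $\FF_2(\!(1/\theta)\!)$.
\end{example}

\end{document}
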